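\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\HL}{\mathcal{H}_{\circlearrowleft}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ST}{\mathcal{S}t}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
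\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Comparison of lifts of Hochschild homology]{Comparison of lifts of Hochschild homology\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k\to A$ be a morphism of commutative ring spectra, and put $S=\Spec A$. To a small $A$-linear stable $\infty$-category $\CCC$ one attaches the Hochschild homology $\HH_\bullet(\CCC/A)$, a complex on $S$ with an action of the circle. By a lift we mean an extension of it to an $S^1$-equivariant complex on the derived loop space $LS=\Spec A\otimes_kS^1$. For $S$ smooth over a field of characteristic zero, a lift turns the periodic cyclic homology of $\CCC$ into a $D$-module \cite{BN}, \cite{P}. Iwanari \cite{DC1} introduced two methods of producing lifts.

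(I) One may regard $\CCC$ as a category over $k$. The absolute Hochschild homology $\HH_\bullet(\CCC/k)$ is an equivariant module over $A\otimes_kS^1$. When $S$ is not affine, these modules glue to a complex $\HH_\bullet(\CCC/S)_L$ on $LS$.

(II) One may instead use the Kodaira--Spencer morphism of $\CCC$ together with the action of the Kontsevich--Soibelman operad on the Hochschild pair $(\HH^\bullet(\CCC/A),\HH_\bullet(\CCC/A))$. In \cite{DC1} this is carried out with dg Lie algebras, for $A$ smooth over a field of characteristic zero.

The main theorem of \cite{DC2} compares the two methods for a fixed category, when $S$ is affine and smooth over a field of characteristic zero. In this paper we remove all of these hypotheses. To make sense of (II) in general, we use groups in place of Lie algebras. The shifted tangent Lie algebra is replaced by the based loop group of $S$, and the Lie algebra $\HH^\bullet(\CCC/A)[1]$ by the automorphism groups of the base changes of $\CCC$. The outcome is an equivariant complex $\HL(\CCC)$ on the prestack $L_0S\subset LS$ of null-homotopic loops, that is, a descent datum on $\HH_\bullet(\CCC/A)$ for the map $S\to LS$. In the setting of \cite{DC1} it refines the object constructed there (Corollary~\ref{refines}). Our main result is the following; Theorem~\ref{main} and Corollary~\ref{onLS} give the precise form.

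\begin{Theorem}\label{intro1}
Let $k$ be any commutative ring spectrum, let $S$ be any ordinary, derived or spectral scheme over $k$, and let $\CCC$ be a family of small stable $\infty$-categories over $S$. Then $\HL(\CCC)$ and $\HH_\bullet(\CCC/S)_L$ are equivalent as equivariant complexes on $L_0S$. The equivalence is natural in $S$ and $\CCC$, and it is symmetric monoidal. Moreover:
\begin{enumerate}
\item If $S$ is locally almost of finite type over a field $k$ of characteristic zero, with arbitrary singularities, the two lifts coincide as equivariant Ind-coherent complexes on $LS$.
\item If $S$ is smooth over any ordinary commutative ring $k$, they coincide as equivariant quasi-coherent complexes on $LS$.
\item If $S=\Spec A$, the rings $k$ and $A$ are connective, and $\HH_\bullet(\CCC/k)$ is bounded below, then $\HH_\bullet(\CCC/k)\simeq\Gamma(L_0S,\HL(\CCC))$.
\end{enumerate}
\end{Theorem}

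For example, take $k$ to be the sphere spectrum and $A$ to be $\ZZ$ or $\mathbf{F}_p$. Then (3) says that method (II) computes the topological Hochschild homology of a smooth and proper dg category over $A$, with its circle action. The boundedness in (3) cannot be dropped: for a variety in characteristic zero, the conclusion of (3) holds for all $\CCC$ if and only if the variety is smooth (Proposition~\ref{sharp}).

The proof determines all possible methods at once. Call a construction of lifts multiplicative if it is symmetric monoidal in $\CCC$ and natural in $A$ (Definition~\ref{liftdef}).

\begin{Theorem}\label{intro2}
The space of multiplicative lifts to $L_0S$ is equivalent to $\Map_{\CAlg_k}(k^{S^1},k)$. Each of them extends uniquely to a multiplicative lift to $LS$ that preserves bar resolutions.
\end{Theorem}

Thus the functor $\HL$ has a canonical extension to all of $LS$ for every $k$ and $S$, and this extension is method (I). Over a field of characteristic zero, any two multiplicative lifts are equivalent. Over $\mathbf{F}_p$ their equivalence classes are indexed by $\ZZ_p$.

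Theorem~\ref{intro1} is stronger than what is proved in \cite{DC2} even for smooth affine varieties in characteristic zero. The Lie-theoretic construction yields an object $\VV_\dagger(\CCC)$ of a fiber product of three $\infty$-categories, and the comparison in \cite{DC2} takes place there. That fiber product is identified in \cite[Section 7]{DC2} with the $\infty$-category of equivariant Ind-coherent complexes on $LS$. We show that this identification fails whenever $\dim S>0$. Furthermore, the two families $SL_2\to SL_2/\mathbf{G}_m$ and $\mathbf{G}_m\times SL_2/\mathbf{G}_m\to SL_2/\mathbf{G}_m$ have the same $\VV_\dagger$ but different lifts (Theorem~\ref{hopf}). The construction with groups supplies the missing coherence data.

Let us mention earlier work. The use of the Cartan calculus to define a connection goes back to Getzler \cite{Get}. His connection is related to the absolute cyclic complex in \cite{PVV} and \cite{Re}. The idea of obtaining the calculus by applying Hochschild homology to a categorical action is due to Iwanari \cite{I}, \cite{IMA}, and we rely on it throughout. To\"en and Vezzosi \cite{TV} proposed to attach a complex to a loop of categories by taking a trace. The Riemann--Roch theorem of \cite{HSSS} relates the resulting Chern character to absolute Hochschild homology, and characters of local systems of categories are studied in \cite{CCRY}. Our functor $\chi$ is modelled on these traces, but it is built so that the action of the Hochschild pair is visible. For the sphere spectrum, the space in Theorem~\ref{intro2} also occurs in Ramzi's work on endomorphisms of topological Hochschild homology \cite{Ra}.

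\section{Preliminaries}

\subsection{Convention and notation}
We use the language of \cite{HA}, and we enlarge the universe when necessary. Unless otherwise stated, $k$ is an arbitrary commutative ring spectrum. Gradings are homological.

\begin{itemize}
\item $\otimes$-functor, $\otimes$-transformation: symmetric monoidal functor, symmetric monoidal natural transformation.
\item $\SSS$: the $\infty$-category of spaces. We put $LK=\Map(S^1,K)$, and $\BB G$ is the classifying space of a group $G$.
\item $\CAlg_k$: the $\infty$-category of commutative $k$-algebras, not necessarily connective. For $B\in\CAlg_k$ and $K\in\SSS$, we write $B[K]$ for chains and $B^K$ for cochains.
\item $\ST_B$: the presentably symmetric monoidal $\infty$-category of small idempotent-complete $B$-linear stable $\infty$-categories. Base change is written $B'\otimes_B\CCC$, and $K\otimes\CCC$ is the tensor with a space $K$.
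\item $\Perf:\Alg(\Mod_B)\to\ST_B$: the $\otimes$-functor of perfect modules. It is fully faithful as a functor to $(\ST_B)_{\Perf_B/}$ \cite[4.8.5.11]{HA}.
\item $(-)^{hS^1}$: homotopy invariants. Thus $\Mod_B^{hS^1}=\Fun(\BB S^1,\Mod_B)$.
\item A prestack is a functor $X$ from $\CAlg_k$ to spaces. An object of $\QC(X)$ is a family of functors $X(B)\to\Mod_B$, natural in $B$.
\item A scheme is a spectral scheme over $k$, possibly nonconnective. Ordinary and derived schemes are included through their underlying spectral schemes. A family over a scheme $S$ is an object of $\ST_S=\lim\ST_A$, where $\Spec A$ runs over the affine opens of $S$.
\item $\QC_!$ and $\Upsilon:\QC\to\QC_!$: Ind-coherent complexes with $!$-pullbacks, and tensor product with the dualizing complex \cite{Ind}, \cite{GR}. We use them only for objects locally almost of finite type over a field of characteristic zero.
\end{itemize}

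\subsection{Loop spaces}
For a prestack $X$ put $(LX)(B)=L(X(B))$. Let $(L_0X)(B)\subset(LX)(B)$ be the union of the components that contain a constant loop. We have equivariant maps
\[
X\stackrel{\iota}{\longrightarrow}L_0X\stackrel{j}{\longrightarrow}LX,
\]
and we also write $\iota$ for the composite. Evaluation at the base point is denoted by $\ev_0$.

The map $X(B)\to L_0X(B)$ is surjective on components. Hence $\iota^*:\QC(L_0X)\to\QC(X)$ is conservative, and $L_0X$ is the realization of the \v{C}ech nerve of $X\to LX$. This nerve is $\Map(Y^\bullet,X)$, where $Y^\bullet$ is the \v{C}ech conerve of $S^1\to\ast$. The space $Y^n$ is a wedge of $n$ two-spheres. Therefore
\begin{equation}\label{tot}
\QC(L_0X)\simeq\Tot\QC(\Map(Y^\bullet,X)).
\end{equation}
If $U$ is open in a scheme $S$, then $U(B)$ is a union of components of $S(B)$. So $LU$ and $L_0U$ are the inverse images of $U$ under $\ev_0$. By Zariski descent,
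\begin{equation}\label{zariski}
\QC(LS)\simeq\lim_U\QC(LU),\qquad\QC(L_0S)\simeq\lim_U\QC(L_0U),
\end{equation}
where $U$ runs over the affine opens.

\subsection{Hochschild homology}
The functor $\HH_\bullet(-/B):\ST_B\to\Mod_B^{hS^1}$ is given by the cyclic bar construction (see \cite[Section 6]{I}, \cite{AFMR}). We use the following standard properties, all natural in $B$.

\begin{itemize}
\item[(H1)] It is a $\otimes$-functor, it preserves filtered colimits, and it commutes with base change in $B$.
\item[(H2)] For $E\in\Alg(\Mod_B)$, the complex $\HH_\bullet(E/B):=\HH_\bullet(\Perf_E/B)$ is the cyclic bar construction of $E$. The zero-simplices give a non-equivariant $\otimes$-transformation $\eta:E\to\HH_\bullet(E/B)$. For commutative $E$ it induces an equivariant equivalence $E\otimes_BS^1\simeq\HH_\bullet(E/B)$ \cite[IV.2]{NS}.
\item[(H3)] There is an equivalence $\HH_\bullet(K\otimes\Perf_B/B)\simeq B[LK]$ of $\otimes$-functors $\SSS\to\Mod_B^{hS^1}$. For groups $G$ we have $\BB G\otimes\Perf_B\simeq\Perf_{B[G]}$, and on group algebras $\eta$ is the linearization of $G=\Omega\BB G\to L\BB G$.
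\end{itemize}
Property (H3) holds because linearization commutes with cyclic bar constructions, and the cyclic bar construction of an $\infty$-groupoid $K$ is $LK$ (\cite{Goo}, \cite[Example 5.10]{AFMR}).

The next lemma is method (I); compare \cite[Section 4]{DC1}.

\begin{Lemma}\label{methodone}
For $S=\Spec A$, the functor $\HH_\bullet(-/k):\ST_A\to\QC(LS)^{hS^1}$ is a $\otimes$-functor and commutes with base change in $A$. The canonical map $\iota^*\HH_\bullet(\CCC/k)\to\HH_\bullet(\CCC/A)$ is an equivalence.
\end{Lemma}

\begin{proof}
By (H1) and (H2), the functor carries $\Perf_A$-modules to equivariant $A\otimes_kS^1$-modules, and each assertion says that a canonical map is an equivalence. Every object of $\ST_A$ is the filtered union of its thick subcategories with one generator. So we may assume that the categories involved are $\Perf_E$ and $\Perf_{E'}$ for $A$-algebras $E$ and $E'$. In simplicial degree $n-1$ the maps are
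\[
E^{\otimes n}\otimes_{A^{\otimes n}}E'^{\otimes n}\to(E\otimes_AE')^{\otimes n},\qquad
A\otimes_{A^{\otimes n}}E^{\otimes n}\to E^{\otimes_An},
\]
with unmarked tensor powers over $k$. Both are equivalences. Base change is the case of the first map in which $E'$ is commutative.
\end{proof}

By \eqref{zariski} we obtain $\HH_\bullet(\CCC/S)_L\in\QC(LS)^{hS^1}$ for every scheme $S$ and every $\CCC\in\ST_S$.

\section{The absolute Hochschild homology and multiplicative lifts}

\subsection{}
We first give a universal property of method (I). Every $\CCC\in\ST_A$ is the realization of its bar resolution $A^{\otimes_k(\bullet+1)}\otimes_k\CCC$. We call a functor on $\ST_A$ \emph{bar-exact} if it preserves these colimits.

Let $\WW$ be a symmetric monoidal $\infty$-category with small colimits, which the tensor product preserves in each variable. Let $u:\Mod_k^{hS^1}\to\WW$ be a colimit-preserving $\otimes$-functor. We write $\Ex(A,\WW)$ for the space of bar-exact $\otimes$-functors $T:\ST_A\to\WW$ equipped with an equivalence $T(A\otimes_k-)\simeq u\HH_\bullet(-/k)$ of $\otimes$-functors on $\ST_k$. Applying such a $T$ to the multiplication $\mu:A\otimes_k\Perf_A\to\Perf_A$ gives a map of commutative algebras
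\[
\epsilon_T:u(A\otimes_kS^1)\to\uni.
\]

\begin{Lemma}\label{universal}
The map $T\mapsto\epsilon_T$ is an equivalence
\[
\Ex(A,\WW)\simeq\Map_{\CAlg(\WW)}(u(A\otimes_kS^1),\uni),
\]
natural in $A$ and $\WW$. Its inverse sends $\epsilon$ to $T^\epsilon=\uni\otimes_{u(A\otimes_kS^1)}u\HH_\bullet(-/k)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{methodone}, $T^\epsilon$ is a $\otimes$-functor. It is bar-exact because bar resolutions split in $\ST_k$. Since $\HH_\bullet(\mu/k)$ is the multiplication of $A\otimes_kS^1$, we have $\epsilon_{T^\epsilon}\simeq\epsilon$, naturally in all the data.

Conversely, let $T\in\Ex(A,\WW)$. The counit $A\otimes_k\CCC\to\CCC$ is a transformation of lax symmetric monoidal functors of $\CCC$. Applying $T$ gives such a transformation $u\HH_\bullet(\CCC/k)\to T(\CCC)$, whose value at the unit object is $\epsilon_T$. It is therefore linear over $\epsilon_T$, and it induces a $\otimes$-transformation $\theta:T^{\epsilon_T}\to T$. By the triangle identity, the restriction of $\theta$ along $A\otimes_k-$ is the identity of $u\HH_\bullet(-/k)$. As both functors are bar-exact, $\theta$ is an equivalence, and it defines a path in $\Ex(A,\WW)$.

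Thus the map is bijective on components. Replacing $\WW$ by $\Fun(X,\WW)$, we see that it is bijective on homotopy classes of maps from any space $X$. Hence it is an equivalence.
\end{proof}

\subsection{}
In this subsection $\Lambda$ stands for $L$ or $L_0$, and $S=\Spec A$.

\begin{Definition}\label{liftdef}
A \emph{multiplicative lift to} $\Lambda$ is a family of bar-exact $\otimes$-functors
\[
F_A:\ST_A\to\QC(\Lambda S)^{hS^1},
\]
natural in $A\in\CAlg_k$, together with an equivalence $\iota^*F_A\simeq\HH_\bullet(-/A)$ of such families. We write $\Lift(\Lambda)$ for the space of multiplicative lifts.
\end{Definition}

For $\Lambda=L_0$ bar-exactness is automatic. Indeed, $\iota^*$ is then conservative and preserves colimits, while $\HH_\bullet(-/A)\simeq\iota^*\HH_\bullet(-/k)$ is bar-exact.

\begin{Proposition}\label{retraction}
The space $\Lift(\Lambda)$ is equivalent to the space of maps $r:\Lambda S\to S$ with a homotopy $r\iota\simeq\id$, both natural in the affine scheme $S$. The retraction $r_F$ attached to $F$ sends $\gamma\in\Lambda S(B)$ to the composite
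\begin{equation}\label{rF}
A\to B\otimes_kA\stackrel{\eta}{\longrightarrow}\HH_\bullet(B\otimes_kA/B)\xrightarrow{\gamma^*F_A(\mu)}B.
\end{equation}
On constant loops the homotopy is given by the naturality of $\eta$. Method \textup{(I)} corresponds to $\ev_0$.
\end{Proposition}

\begin{proof}
Since $\Lambda\Spec k=\Spec k$, a multiplicative lift comes with an equivalence $F_k\simeq\HH_\bullet(-/k)$. As $k$ is initial in $\CAlg_k$, it follows that $\Lift(\Lambda)$ is the fiber of the map of ends
\[
\iota^*:\int_A\Ex\bigl(A,\QC(\Lambda S)^{hS^1}\bigr)\to\int_A\Ex\bigl(A,\QC(S)^{hS^1}\bigr)
\]
over $\HH_\bullet(-/A)$. For a prestack $X$ with a circle action, Lemma~\ref{universal} identifies $\Ex(A,\QC(X)^{hS^1})$ with the space of equivariant maps $X\to LS$. The action on $LS$ is coinduced from the trivial group, so composition with $\ev_0$ identifies this space with $\Map(X,S)$. On functions, $\ev_0$ is $\eta$. This gives \eqref{rF}.

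For the functor $\HH_\bullet(-/A)$ and a point $x:A\to B$, the last arrow of \eqref{rF} is the Hochschild homology of the $B$-linear extension $B\otimes_kA\to B$ of $x$. The naturality of $\eta$ identifies the composite with $x$. So $\HH_\bullet(-/A)$ corresponds to $\id_S$, and the fiber is as described. Finally, $\ev_0$ corresponds to the inclusion $\Lambda S\to LS$, for which $T^\epsilon$ is the restriction of $\HH_\bullet(-/k)$.
\end{proof}

\begin{Theorem}\label{classification}
There are equivalences
\[
\Map_{\CAlg_k}(k^{S^1},k)\simeq\Lift(L)\stackrel{j^*}{\longrightarrow}\Lift(L_0).
\]
\end{Theorem}

\begin{proof}
For a finite space $Y$ we have $\Map(Y,S)(B)=\Map_{\CAlg_k}(A,B^Y)$. By the Yoneda lemma, maps $\Map(Y,S)\to S$ natural in $S$ are the same as maps $B^Y\to B$ natural in $B$. Now $B^Y$ is the coproduct of $B$ and $k^Y$, and $k$ is initial. Hence the space of these maps is
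\[
\End(\id_{\CAlg_k})\times\Map_{\CAlg_k}(k^Y,k),
\]
naturally in $Y$. Restriction to constant maps is the projection to the first factor. Taking $Y=S^1$ and using Proposition~\ref{retraction}, we get the first equivalence.

Since $L_0S=|\Map(Y^\bullet,S)|$, the same argument gives $\Lift(L_0)\simeq\Map_{\CAlg_k}(|k^{Y^\bullet}|,k)$. The simplicial algebra $k^{Y^\bullet}$ is the \v{C}ech nerve of $k\to k^{S^1}$. Limits and geometric realizations of commutative algebras are computed in spectra. In a stable $\infty$-category, the realization of the \v{C}ech nerve of any map is its target. Thus $|k^{Y^\bullet}|\to k^{S^1}$ is an equivalence, and so is $j^*$.
\end{proof}

This proves Theorem~\ref{intro2}.

\begin{Remark}
If $k$ is a field of characteristic zero, then $k^{S^1}$ is free on one generator of degree $-1$. So $\Lift(L)$ is the connected space $K(k,1)$. If $k=\mathbf{F}_p$, the mapping space is the free loop space of the $p$-completed circle \cite[Appendix A]{Man}, and its set of components is $\ZZ_p$. Thus, in general, formal properties alone do not force two lifts to be equivalent.
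\end{Remark}

\section{The Hochschild pair and loop groups}

In this section we carry out method (II) over an arbitrary base. The construction does not use absolute Hochschild homology.

\subsection{}
We recall the co-Kleisli construction, which will provide all the coherence data.

\begin{Construction}\label{kleisli}
Let $\VV$ be a symmetric monoidal $\infty$-category and let $Z$ be a cocommutative coalgebra in $\VV$. Regard $Z$ as a commutative algebra in presheaves on $\VV^{op}$, with Day convolution. Let $\VV_Z$ be the opposite of the $\infty$-category of free $Z$-modules on representable presheaves. There is an essentially surjective $\otimes$-functor $c:\VV\to\VV_Z$, and
\[
\Map_{\VV_Z}(cx,cy)\simeq\Map_\VV(Z\otimes x,y).
\]
By the functoriality of module categories \cite[4.5.3, 4.8.5]{HA}, the assignment $(\VV,Z)\mapsto\VV_Z$ is a functor, and $c$ is natural. Here a morphism $(\VV,Z)\to(\WW,Z')$ consists of a $\otimes$-functor $F$ and a coalgebra map $Z'\to FZ$.

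In particular, a \emph{group-like element}, that is, a coalgebra map $g:\uni\to FZ$, determines a $\otimes$-functor
\[
F_g:\VV_Z\to\WW_\uni=\WW,\qquad F_g\circ c\simeq F.
\]
It sends $f:Z\otimes x\to y$ to $Ff\circ(g\otimes\id)$. Applying this to $\Fun(\Delta^1,\WW)$ shows that a $\otimes$-transformation $\alpha:F\to F'$ extends to $F_g\to F'_{\alpha g}$. Applying it to $\WW\times\WW$ gives $(F\otimes F')_{g\otimes g'}\simeq F_g\otimes F'_{g'}$.
\end{Construction}

Let $\Fun^c(S^1,\VV)\subset\Fun(S^1,\VV)$ be the full subcategory of functors that are equivalent to constant ones. The circle acts on it by rotation.

\begin{Lemma}\label{constant}
Let $\VV$ be presentably symmetric monoidal, and let $Z=S^1\otimes\uni$ with the diagonal comultiplication. There is an equivariant symmetric monoidal equivalence $\VV_Z\simeq\Fun^c(S^1,\VV)$, natural for colimit-preserving $\otimes$-functors. It identifies $c$ with the constant diagram functor. It identifies $\ev_0$ with $\id_g$, where $g:\uni\to Z$ is the base point.
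\end{Lemma}

\begin{proof}
Let $F:\VV\to\Fun(S^1,\VV)$ be the constant diagram functor. The points $s\in S^1$ give coalgebra maps $\uni\to Z$, which form a rotation-invariant group-like element $\delta$ of $FZ$. On mapping spaces, $F_\delta$ is the equivalence $\Map(S^1\otimes x,y)\simeq L\Map(x,y)$. Its essential image is $\Fun^c(S^1,\VV)$. The last assertion holds because $\ev_0(\delta)=g$.
\end{proof}

\begin{Construction}\label{methodtwo}
By (H3), $\HH_\bullet(S^1\otimes\Perf_B/B)\simeq B[\Map(S^1,S^1)]$. Two circles act on this coalgebra, through the source and through the target. The point $\id\in\Map(S^1,S^1)$ is fixed by the diagonal action. It thus gives an invariant group-like element $\tau$. In other words,
\[
(\HH_\bullet(-/B),\tau):(\ST_B,S^1\otimes\Perf_B)\to(\Mod_B,B)
\]
is an equivariant morphism of pairs. By Construction~\ref{kleisli} and Lemma~\ref{constant} we obtain an equivariant $\otimes$-functor
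\[
\chi_B:\Fun^c(S^1,\ST_B)\to\Mod_B,
\]
natural in $B$. The composite $\chi_B\circ c$ is $\HH_\bullet(-/B)$ with its circle action.

Let $S=\Spec A$ and $\CCC\in\ST_A$. A point $\gamma\in L_0S(B)$ gives an object $\gamma^*\CCC$ of $\Fun^c(S^1,\ST_B)$, namely $s\mapsto B\otimes_{A,\gamma(s)}\CCC$. We define $\HL(\CCC)\in\QC(L_0S)^{hS^1}$ by
\[
\gamma^*\HL(\CCC)=\chi_B(\gamma^*\CCC).
\]
This is a $\otimes$-functor of $\CCC$, it is natural in $A$, and $\iota^*\HL(\CCC)\simeq\HH_\bullet(\CCC/A)$. Thus $\HL$ is a multiplicative lift to $L_0$. By \eqref{zariski} it is defined for families over any scheme.
\end{Construction}

\subsection{}
We now show that $\HL$ is governed by the Hochschild pair. Let $\DDD\in\ST_B$ and let $E=\HH^\bullet(\DDD/B)$ be the $\mathbf{E}_2$-algebra of endomorphisms of $\id_\DDD$. The monoidal $\infty$-category $\Perf_E$ is the thick subcategory generated by $\id_\DDD$ among the $B$-linear endofunctors. It acts on $\DDD$, so $\HH_\bullet(\DDD/B)$ is an equivariant module over $\HH_\bullet(E/B)$. By its construction in \cite[Theorem 1.2 and Section 2]{I}, the Kontsevich--Soibelman structure on the Hochschild pair consists of $E$ and this module.

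Put $G=\Aut_{\ST_B}(\DDD)$. Its identity component is $G_0=\BB E^\times$. The automorphism group of $c\DDD$ is $LG$, so $\chi_B$ gives an equivariant action of $LG$ on $\HH_\bullet(\DDD/B)$.

\begin{Proposition}\label{pair}
This action is the $B[LG]$-module structure obtained by applying $\HH_\bullet(-/B)$ to the $G\otimes\Perf_B$-module $\DDD$. In particular, $LG_0$ acts through the map
\[
B[LG_0]\simeq\HH_\bullet(B[E^\times]/B)\to\HH_\bullet(E/B)
\]
and the Kontsevich--Soibelman structure. The constant loops $G\to LG$ act by the functoriality of Hochschild homology.
\end{Proposition}

\begin{proof}
For a left module $M$ over an algebra $P$ in a symmetric monoidal $\infty$-category, there is a map of monoids $\Map(\uni,P)\to\Map(M,M)$, compatible with $\otimes$-functors. Take $P=c(G\otimes\Perf_B)$ and $M=c\DDD$. The composite $LG\to\Map(\uni,P)\to\Map(M,M)$ is the inclusion of $\Aut(M)$. Hence the action in question is the restriction of the $\chi_B(P)$-module structure along
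\begin{equation}\label{unitmap}
LG\to\Map(\uni,P)\to\Map(B,\chi_B(P))=\Omega^\infty B[LG].
\end{equation}
To compute this map, form the equivariant $\otimes$-functor $\lambda:\Fun^c(S^1,\SSS)\to\SSS$ from $L:\SSS\to\SSS$ and the point $\id\in LS^1$. By (H3), $\chi_B(-\otimes\Perf_B)\simeq B[\lambda(-)]$. A morphism $c(\ast)\to cK$ is a loop $f$ in $K$, and $\lambda$ sends it to $(Lf)(\id)=f$. This identification is equivariant and natural in $K$. It therefore respects products, and so it respects the monoid structures when $K=G$. Thus \eqref{unitmap} is the canonical map, which proves the first assertion.

The second assertion follows because the action of $G_0\otimes\Perf_B\simeq\Perf_{B[E^\times]}$ factors through $\Perf_E$. The third follows from $\chi_B\circ c\simeq\HH_\bullet(-/B)$.
\end{proof}

\begin{Remark}
For $x\in S(B)$ the family $\CCC$ gives a Kodaira--Spencer homomorphism
\[
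KS_x:\Omega_xS(B)\to\Aut(x^*\CCC).
\]
The component of $L_0S(B)$ containing $x$ is the classifying space of $L\Omega_xS(B)$. On this component, $\HL(\CCC)$ is the representation $\HH_\bullet(x^*\CCC/B)$ obtained by composing $L(KS_x)$ with the action in Proposition~\ref{pair}. This is the recipe of \cite[Section 4.1]{DC2}, with loop groups in place of loop Lie algebras.
\end{Remark}

\subsection{}
The key to the comparison is that $\eta$ stays natural for loops of algebra maps. Put $\AAA=\Alg(\Mod_B)$.

\begin{Proposition}\label{key}
There is a $\otimes$-transformation
\[
\tilde\eta:E(0)\to\chi_B(\Perf_E)
\]
of functors of $E\in\Fun^c(S^1,\AAA)$, together with an identification of $\tilde\eta\circ c$ with $\eta$. Both are natural in $B$.
\end{Proposition}

\begin{proof}
No circle actions are involved here, and each step is natural in $B$.

(Step 1) Let $Z=B[\Omega S^1]$, a cocommutative coalgebra in $\AAA$ with $\Perf_Z\simeq S^1\otimes\Perf_B$. The unit $e:B\to Z$ is group-like and corresponds to the base point. By Lemma~\ref{constant} we get a commutative square of $\otimes$-functors under $\AAA$:
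\[
\begin{CD}
\AAA_Z @>{\Perf}>> \Fun^c(S^1,\ST_B)\\
@V{\id_e}VV @VV{\ev_0}V\\
\AAA @>{\Perf}>> \ST_B.
\end{CD}
\]
We claim that it is cartesian. Let $E,E'\in\AAA$. The spaces $\Map_\AAA(Z\otimes E,E')$ and $\Map_\AAA(E,E')$ are the fibers over $E'$ of the compatible maps
\[
\Map(\Perf_{Z\otimes E},\Perf_{E'})\to\Perf_{E'}^{\simeq},\qquad
\Map(\Perf_E,\Perf_{E'})\to\Perf_{E'}^{\simeq}
\]
that evaluate at the free module of rank one. So the functor from $\AAA_Z$ to the fiber product is fully faithful. It is essentially surjective because each object of $\Fun^c(S^1,\ST_B)$ is equivalent to the constant functor on its value at $0$, by an equivalence that is the identity at $0$.

Consequently $\ev_0$ and $\Perf$ determine a $\otimes$-functor
\[
\sigma:\Fun^c(S^1,\AAA)\to\AAA_Z,\qquad\sigma\circ c\simeq c.
\]

(Step 2) Let $U:\AAA\to\Mod_B$ be the forgetful functor. The constant loop and the identity loop give group-like elements $1$ and $z$ of $UZ$. We obtain two $\otimes$-functors $U_1,U_z:\AAA_Z\to\Mod_B$. Since $1=U(e)$, we have $U_1\sigma(E)\simeq E(0)$.

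The multiplication $m:U\otimes U\to U$ and $\eta$ are $\otimes$-transformations. On group algebras they are the linearizations of $G\times G\to G$ and $G\to L\BB G$. Therefore $m$ carries $1\otimes z$ to $z$, and $\eta$ carries $z$ to $\tau$, as group-like elements. By Construction~\ref{kleisli} they extend to $\otimes$-transformations
\[
U_1\otimes U_z\to U_z\to\chi_B\circ\Perf
\]
of functors on $\AAA_Z$.

(Step 3) The unit object of $\Fun^c(S^1,\AAA)$ is initial. This gives a $\otimes$-transformation from the constant functor $B$ to $U_z\sigma$. We define $\tilde\eta$ to be the composite
\[
E(0)\simeq U_1\sigma(E)\otimes B\to U_1\sigma(E)\otimes U_z\sigma(E)\to U_z\sigma(E)\to\chi_B(\Perf_E).
\]
Its restriction along $c$ is $E\otimes B\to E\otimes E\stackrel{m}{\to}E\stackrel{\eta}{\to}\HH_\bullet(E/B)$. The unit law identifies this with $\eta$.
\end{proof}

\section{Descent along constant loops}

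We next pass from $L_0S$ to $LS$ for an individual complex. When $S=\Spec A$, we put $R=A\otimes_kS^1$ and write $I$ for the fiber of $R\to A$. By \eqref{tot}, $\Gamma(L_0S,j^*M)=\Tot(M\otimes_RA^{\otimes_R(\bullet+1)})$ for an $R$-module $M$. The standard description of the partial totalizations \cite[Proposition 2.14]{MNN} gives a fiber sequence
\begin{equation}\label{adams}
\lim_n\,(M\otimes_RI^{\otimes_Rn})\to M\to\Gamma(L_0S,j^*M).
\end{equation}

\begin{Proposition}\label{descent}
\begin{enumerate}
\item Let $S$ be a derived scheme locally almost of finite type over a field $k$ of characteristic zero. There is a canonical equivariant functor $\Upsilon_0:\QC(L_0S)\to\QC_!(LS)$ with $\Upsilon_0\circ j^*\simeq\Upsilon$.
\item If $S$ is smooth over an ordinary ring $k$, then $j^*:\QC(LS)\to\QC(L_0S)$ is an equivalence.
\item If $k$ and $A$ are connective and $M$ is bounded below, then $M\to\Gamma(L_0S,j^*M)$ is an equivalence.
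\end{enumerate}
\end{Proposition}

\begin{proof}
By Zariski descent we may assume that $S$ is affine.

(1) The map $S\to LS$ is an isomorphism on classical truncations, so it is proper and surjective. The functor $\QC_!$ satisfies descent for such maps \cite[Vol.~I, Ch.~4, 7.2]{GR}. Hence $\QC_!(LS)\simeq\Tot\QC_!(\Map(Y^\bullet,S))$. Define $\Upsilon_0$ by applying $\Upsilon$ to each term of \eqref{tot}.

(2) By the Hochschild--Kostant--Rosenberg theorem, $\pi_iR=\Omega^i_{A/k}$. So $R$ has a finite Postnikov filtration whose graded pieces are $A$-modules. In particular $R$ lies in the thick tensor ideal of $\Mod_R$ generated by $A$. This condition implies descent for modules along $R\to A$ \cite[Proposition 3.22]{Mat}.

(3) The map $R\to A$ has a section and is bijective on $\pi_0$. Hence $I^{\otimes_Rn}$ is $n$-connective, and the first term of \eqref{adams} vanishes.
\end{proof}

\begin{Proposition}\label{sharp}
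Let $A$ be an ordinary algebra of finite type over a field $k$ of characteristic zero. The map $\HH_\bullet(\CCC/k)\to\Gamma(L_0S,j^*\HH_\bullet(\CCC/k))$ is an equivalence for every $\CCC\in\ST_A$ if and only if $A$ is smooth.
\end{Proposition}

\begin{proof}
One direction is Proposition~\ref{descent} (2). Suppose that $A$ is not smooth, and let $\mathbb{L}$ be its cotangent complex. Then $\pi_1(\mathbb{L}\otimes_A\kappa)\ne0$ for some residue field $\kappa$. So $\kappa[2]$ is a summand of $\mathbb{L}[1]\otimes_A\kappa$, and $\Sym^n_A(\mathbb{L}[1])\ne0$ for all $n$. Recall that $R\simeq\Sym_A(\mathbb{L}[1])$ as an augmented $A$-algebra \cite{BN}. The split surjection $\mathbb{L}[1]^{\otimes_An}\to\Sym^n_A(\mathbb{L}[1])$, followed by the inclusion into $R$, factors through $I^{\otimes_Rn}$. Thus the image $J_n$ of $\pi_*(I^{\otimes_Rn})\to\pi_*R$ is nonzero. It is concentrated in degrees at least $n$.

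Let $\CCC$ be the category of perfect modules over $A[t^{\pm1}]$, where $t$ has degree $2$. Then $\HH_\bullet(\CCC/k)=R\otimes_kV$, where $V=\HH_\bullet(k[t^{\pm1}]/k)$ has one-dimensional homotopy in every degree. Put
\[
W_n=\pi_0(I^{\otimes_Rn}\otimes_kV)=\bigoplus_i\pi_i(I^{\otimes_Rn}).
\]
The group $\lim^1W_n$ surjects onto $\lim^1J_n$, which is the cokernel of $W_0\to\lim W_0/J_n$. Choose nonzero homogeneous elements $x_n\in J_n$ of strictly increasing degrees. Their sum converges in $\lim W_0/J_n$ and has infinitely many nonzero homogeneous components. So it does not come from $W_0$. By the Milnor sequence, the first term of \eqref{adams} is nonzero.
\end{proof}

\section{Revisiting the gluing construction}

In this section $k$ is a field of characteristic zero and $S=\Spec A$ is smooth and connected. Let $(S\times S)^\wedge$ and $(S\times LS)^\wedge$ be the formal completions along the diagonal copy of $S$. Pullback along $\iota$ and along the second projections gives an exact functor
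\[
\Phi:\QC_!(LS)^{hS^1}\to\QC_!(S)^{hS^1}\times_{\QC_!((S\times S)^\wedge)^{hS^1}}\QC_!((S\times LS)^\wedge)^{hS^1}.
\]
The Lie-theoretic construction of \cite{DC1} produces an object $\VV_\dagger(\CCC)$ of the target. The proof of \cite[Theorem 8.1]{DC2} shows that
\begin{equation}\label{old}
\Phi\Upsilon(\HH_\bullet(\CCC/k))\simeq\VV_\dagger(\CCC).
\end{equation}
In \cite[Section 7]{DC2} the functor $\Phi$ is stated to be an equivalence. This is used to regard $\VV_\dagger(\CCC)$ as a complex on $LS$, but it is not used to prove \eqref{old}. The following result shows that \eqref{old} is strictly weaker than a comparison on $LS$.

\begin{Theorem}\label{hopf}
\begin{enumerate}
\item If $\dim S>0$, then $\Phi$ is not fully faithful.
\item Let $S$ be the quotient of $SL_2$ by its diagonal torus. Put $X_0=\mathbf{G}_m\times S$, $X_1=SL_2$ and $\CCC_i=\Perf(X_i)\in\ST_A$. The objects $\Upsilon(\HH_\bullet(\CCC_i/k))$, $i=0,1$, are not equivalent, but their images under $\Phi$ are equivalent.
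\end{enumerate}
\end{Theorem}

\begin{proof}
The functor $\Upsilon$ is fully faithful on eventually coconnective affine schemes \cite{Ind}, and hence on their colimits. This covers all four spaces above. So we may compute endomorphisms of dualizing complexes as functions.

(Step 1) Let $P$ and $\widehat R$ be the rings of functions on $(S\times S)^\wedge$ and $(S\times LS)^\wedge$. Then $P$ is the completion of $A\otimes_kA$ along the diagonal, and $\pi_i\widehat R=P\otimes_A\Omega^i_{A/k}$. The Connes operator on $\pi_*\widehat R$ is a derivation, so it is continuous for the adic topology. It is therefore the de Rham differential $d$ in the second variable. Let $\widehat I$ be the fiber of $\widehat R\to P$. On endomorphisms of the structure sheaf, $\Phi\Upsilon$ induces the map
\[
R^{hS^1}\to(A\times_P\widehat R)^{hS^1}
\]
over $A^{hS^1}$. The map on fibers is $I^{hS^1}\to\widehat I^{hS^1}$. In the top degree $n=\dim S>0$ it is $\Omega^n_{A/k}\to P\otimes_A\Omega^n_{A/k}$, which is not surjective. This proves (1).

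If $\dim S=2$, then $\widehat I$ has homotopy only in degrees $1$ and $2$. The homotopy fixed point spectral sequence and the formal Poincar\'e lemma give
\[
\pi_0\widehat I^{hS^1}=\operatorname{coker}(d:P\otimes_A\Omega^1_{A/k}\to P\otimes_A\Omega^2_{A/k})=0.
\]
Hence, on a surface, $\Phi\Upsilon$ kills every equivariant endomorphism $f$ of $R$ with $\iota^*f=0$.

(Step 2) Let $S$ be as in (2); it is a smooth affine surface. Let $X=\Spec E$ be either of the two $\mathbf{G}_m$-torsors. Then $E=\bigoplus_{n\in\ZZ}M^{n}$ for a line bundle $M$. The grading gives a decomposition $\HH_\bullet(E/k)=\bigoplus_nN_n$ in $\QC(LS)^{hS^1}$. We show that $\bigoplus_{n\ne0}N_n$ is the same for both torsors.

Let $\Fr:\Mod_A\to\QC(LS)^{hS^1}$ be left adjoint to the forgetful functor. The map $\eta$ induces $\Fr(M^n)\to N_n$. Its pullback to $S$ is a map from $M^n\otimes_kk[S^1]$ to the weight $n$ part of $\HH_\bullet(E/A)$. Locally $E=A[z^{\pm1}]$, and the target has the basis $z^n$, $z^{n-1}dz$. The two generators of the source go to $z^n$ and $nz^{n-1}dz$. Since $\iota^*$ is conservative by Proposition~\ref{descent} (2), we get $N_n\simeq\Fr(M^n)$ for $n\ne0$.

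For $X_1$ and $n>0$, one of $M^{\pm n}$ is generated by the $n$th powers of the two entries of the first column. The kernel of the resulting surjection from $A^2$ is the dual line bundle. So $M^n\oplus M^{-n}\simeq A^2$, and this also holds for $X_0$. In both cases $\bigoplus_{n\ne0}N_n$ is a countably infinite sum of copies of $\Fr(A)$.

(Step 3) Choose a connection form $\vartheta$ on the torsor. Then $\pi_*N_0=\Omega^*_{A/k}\oplus\Omega^*_{A/k}\vartheta$ and $d\vartheta\in\Omega^2_{A/k}$. Let $Q$ be the cofiber of the unit $R\to N_0$. Its homotopy is free over $\pi_*R$ on the class of $\vartheta$, and it lies in degrees $1$, $2$, $3$. The Connes operator kills this class. The higher differentials on it in the homotopy fixed point spectral sequence take values in $\pi_iQ$ with $i\ge4$, so they vanish. We obtain an equivariant equivalence $R[1]\simeq Q$.

Thus $N_0$ is the cofiber of an equivariant endomorphism $f$ of $R$. The element $\iota^*f\in\pi_0A^{hS^1}=A$ is zero, because $A\to\pi_0\iota^*N_0$ is injective. By Step 1, $\Phi\Upsilon(N_0)\simeq\Phi\Upsilon(R\oplus R[1])$. Together with Step 2, this shows that the two images under $\Phi$ are equivalent.

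(Step 4) Suppose that the two objects were equivalent. As $\Upsilon$ is fully faithful, the complexes $\HH_\bullet(\CCC_i/k)$ would be equivariantly equivalent. Their Tate constructions are the two-periodic de Rham cohomologies of the $X_i$. The de Rham cohomology of $SL_2$ has total dimension $2$. That of $\mathbf{G}_m\times S$ has total dimension $4$, since $S$ is an affine line bundle over $\mathbf{P}^1$. This is a contradiction.
\end{proof}

\section{Comparison result}

We return to an arbitrary commutative ring spectrum $k$.

\begin{Theorem}\label{main}
The multiplicative lifts $\HL$ and $j^*\HH_\bullet(-/k)$ are equivalent. Consequently, for every scheme $S$ over $k$ there is an equivalence
\[
\HL(-)\simeq j^*\HH_\bullet(-/S)_L
\]
of $\otimes$-functors $\ST_S\to\QC(L_0S)^{hS^1}$. It is natural in $S$, and on constant loops it is the identity of relative Hochschild homology. The unique extension of $\HL$ to a multiplicative lift to $L$ is equivalent to method \textup{(I)}.
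\end{Theorem}

\begin{proof}
By Proposition~\ref{retraction} it suffices to identify the retraction $r$ attached to $\HL$ with $\ev_0$, compatibly with the homotopies on constant loops.

Let $S=\Spec A$ and $\gamma\in L_0S(B)$. The $B$-linear extensions of the maps $\gamma(s):A\to B$ form a morphism
\[
\bar\gamma:c(B\otimes_kA)\to c(B)
\]
of commutative algebra objects in $\Fun^c(S^1,\Alg(\Mod_B))$. It is the base change along $\gamma$ of the multiplication $A\otimes_kA\to A$. Hence $\gamma^*\HL(\mu)=\chi_B(\Perf_{\bar\gamma})$. Applying Proposition~\ref{key} to $\bar\gamma$, we obtain a commutative square in $\CAlg_B$:
\[
\begin{CD}
B\otimes_kA @>{\bar\gamma(0)}>> B\\
@V{\eta}VV @|\\
\HH_\bullet(B\otimes_kA/B) @>{\gamma^*\HL(\mu)}>> B.
\end{CD}
\]
The square is natural in $A$, $B$ and $\gamma$. By \eqref{rF} it gives a natural homotopy $r(\gamma)\simeq\gamma(0)$.

On constant loops, $\bar\gamma$ is the image under $c$ of a map of algebras. Since $\tilde\eta\circ c\simeq\eta$, the square is then the naturality square of $\eta$. This is exactly the homotopy $r\iota\simeq\id$ of Proposition~\ref{retraction}. Thus $r$ and $\ev_0$ are equivalent as retractions, which proves the first assertion.

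The equivalence is natural in $A$, so it passes to the limits \eqref{zariski}. This proves the assertion for schemes. The last assertion follows from Theorem~\ref{classification}.
\end{proof}

Combining Theorem~\ref{main} with Proposition~\ref{descent}, we obtain the remaining parts of Theorem~\ref{intro1}.

\begin{Corollary}\label{onLS}
The following equivalences are natural in $\CCC\in\ST_S$.
\begin{enumerate}
\item If $S$ is a derived scheme locally almost of finite type over a field $k$ of characteristic zero, then $\Upsilon_0(\HL(\CCC))\simeq\Upsilon(\HH_\bullet(\CCC/S)_L)$ in $\QC_!(LS)^{hS^1}$.
\item If $S$ is smooth over an ordinary ring $k$, then $\HL(\CCC)\simeq\HH_\bullet(\CCC/S)_L$ in $\QC(L_0S)^{hS^1}\simeq\QC(LS)^{hS^1}$.
\item If $S=\Spec A$, the rings $k$ and $A$ are connective, and $\HH_\bullet(\CCC/k)$ is bounded below, then $\HH_\bullet(\CCC/k)\simeq\Gamma(L_0S,\HL(\CCC))$ as equivariant $A\otimes_kS^1$-modules.
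\end{enumerate}
\end{Corollary}

The boundedness in (3) holds when $\CCC$ is smooth and proper over $A$. Indeed, $\CCC$ is then dualizable, so $\HH_\bullet(\CCC/k)$ is a perfect $A\otimes_kS^1$-module by Lemma~\ref{methodone}.

Finally, we relate $\HL$ to the Lie-theoretic construction. This is the only proof in the paper that uses the comparison \eqref{old} of \cite{DC2}.

\begin{Corollary}\label{refines}
Let $S$ be smooth over a field $k$ of characteristic zero. The two-periodic $D$-modules associated to $\HL(\CCC)$ and $\HH_\bullet(\CCC/S)_L$ are equivalent, naturally in $\CCC$. If $S$ is affine, then $\Phi\Upsilon_0(\HL(\CCC))\simeq\VV_\dagger(\CCC)$.
\end{Corollary}

\begin{proof}
For the first assertion, apply the passage from equivariant complexes on $LS$ to two-periodic $D$-modules (\cite{P}, \cite[Section 8]{DC1}) to Corollary~\ref{onLS} (1). For the second, apply $\Phi$ and use \eqref{old}.
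\end{proof}

\begin{thebibliography}{99}

\bibitem{AFMR} D. Ayala, J. Francis, A. Mazel-Gee and N. Rozenblyum, Factorization homology of enriched $\infty$-categories, arXiv:1710.06414.

\bibitem{BN} D. Ben-Zvi and D. Nadler, Loop spaces and connections, J. Topol. 5 (2012), 377--430.

\bibitem{CCRY} S. Carmeli, B. Cnossen, M. Ramzi and L. Yanovski, Characters and transfer maps via categorified traces, arXiv:2210.17364.

\bibitem{Ind} D. Gaitsgory, Ind-coherent sheaves, Mosc. Math. J. 13 (2013), 399--528.

\bibitem{GR} D. Gaitsgory and N. Rozenblyum, A study in derived algebraic geometry, Vols. I, II, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{Get} E. Getzler, Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology, Israel Math. Conf. Proc. 7 (1993), 65--78.

\bibitem{Goo} T. Goodwillie, Cyclic homology, derivations, and the free loopspace, Topology 24 (1985), 187--215.

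\bibitem{HSSS} M. Hoyois, P. Safronov, S. Scherotzke and N. Sibilla, The categorified Grothendieck--Riemann--Roch theorem, arXiv:1804.00879.

\bibitem{I} I. Iwanari, Differential calculus of Hochschild pairs for infinity-categories, SIGMA 16 (2020), 097.

\bibitem{IMA} I. Iwanari, Moduli theory associated to Hochschild pairs, arXiv:2104.02919.

\bibitem{DC1} I. Iwanari, On D-modules of categories I, arXiv:2104.02923.

\bibitem{DC2} I. Iwanari, On D-modules of categories II, arXiv:2202.13568.

\bibitem{HA} J. Lurie, Higher Algebra, 2017.

\bibitem{Man} M. Mandell, $E_\infty$ algebras and $p$-adic homotopy theory, Topology 40 (2001), 43--94.

\bibitem{Mat} A. Mathew, The Galois group of a stable homotopy theory, Adv. Math. 291 (2016), 403--541.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, Nilpotence and descent in equivariant stable homotopy theory, Adv. Math. 305 (2017), 994--1084.

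\bibitem{NS} T. Nikolaus and P. Scholze, On topological cyclic homology, Acta Math. 221 (2018), 203--409.

\bibitem{PVV} A. Petrov, D. Vaintrob and V. Vologodsky, The Gauss--Manin connection on the periodic cyclic homology, arXiv:1711.02802.

\bibitem{P} A. Preygel, Ind-coherent complexes on loop spaces and connections, Contemp. Math. 643 (2015), 289--323.

\bibitem{Ra} M. Ramzi, On endomorphisms of topological Hochschild homology, arXiv:2503.04438.

\bibitem{Re} S. Rezchikov, Noncommutative Cartier formulae, arXiv:2607.05360.

\bibitem{TV} B. To\"en and G. Vezzosi, A note on Chern character, loop spaces and derived algebraic geometry, arXiv:0804.1274.

\end{thebibliography}

\end{document}
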